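\documentclass[12pt]{article}
\usepackage{a4, latexsym, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rank}{{\rm rank}\,}
\newenvironment{proof}{\trivlist
     \item[\hskip\labelsep{\itshape Proof.}]\normalfont}
     {\hspace*{\fill}$\Box$\endtrivlist}

\begin{document}

\title{The growth of the Davenport constant with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group and $A$ a non-empty set of integers.
The weighted Davenport constant $D_A(G)$ is the least length which
forces a sequence in $G$ to have a non-empty subsequence summing to
zero with coefficients from $A$. Let $g\geq 2$ be the least number of
weights, repetitions allowed, whose sum is divisible by the exponent
of $G$. We prove that
$$D_A(G)\leq g+\frac{\log(|G|/g)}{\log(g/(g-1))},$$
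which extends the bound of van Emde Boas and Kruyswijk to all weights.
We then show that this bound is asymptotically sharp for every $g$,
including its leading constant, already in cyclic groups. For example,
$D_{\{1,-b\}}(\mathbb{Z}/n\mathbb{Z})\sim\log n/\log(1+1/b)$. We also
show that for every finite set $A$ of non-zero integers with
$\gcd A=1$, the constant $D_A(\mathbb{Z}/n\mathbb{Z})$ is asymptotic
either to $n/\max_{a\in A}|a|$ or to $c_A\log n$ for some $c_A>0$.
\end{abstract}

\section{Introduction}

Let $G$ be a non-trivial finite abelian group. Every sufficiently long
sequence in $G$ has a non-empty subsequence with sum zero, and the
Davenport constant $D(G)$ is the length at which this first becomes
true. The classical estimate valid for all groups is due to van Emde
Boas and Kruyswijk \cite{ek69}; see also \cite{me90, agp94}.

\begin{theorem}
If $G$ has exponent $n$, then $D(G)\leq n(1+\log(|G|/n))$.
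\end{theorem}

Recently Wang \cite{wa26} proved that $D(G)\leq\frac{16}{5}rn$, where
$r$ is the rank of $G$. For $G=(\mathbb{Z}/n\mathbb{Z})^r$ with
$r\geq2$, this saves a factor of order $\log n$ in Theorem 1.1.

Now let $A$ be a non-empty set of integers. Following Adhikari, Chen
and Rath \cite{ac08, ar06}, we write $D_A(G)$ for the least $k$ such
that any $x_1,\ldots,x_k\in G$ satisfy a relation
$\sum_{i\in I}a_ix_i=0$ with $I\neq\emptyset$ and all $a_i\in A$.
Requiring $|I|=|G|$ gives the constant $E_A(G)$. When
$G=\mathbb{Z}/n\mathbb{Z}$, these are abbreviated to $D_A(n)$ and
$E_A(n)$. The identity
\begin{equation}\label{yz}
E_A(G)=D_A(G)+|G|-1
\end{equation}
was proved by Yuan and Zeng \cite{yz10} for cyclic groups, and by
Grynkiewicz, Marchan and Ordaz \cite{gmo12} in general.

By (\ref{yz}), what remains is to find $D_A(G)$. This has mostly been
done for one weight set at a time. For instance,
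$D_A(n)=\lfloor\log_2n\rfloor+1$ for $A=\{1,-1\}$ \cite{acfkp06}, and
$D_A(n)=\lceil n/h\rceil$ for $A=\{1,\ldots,h\}$ \cite{ar06, adu08}.
The units modulo $n$ were treated by Luca \cite{lu07} and Griffiths
\cite{gr08}.

For an arbitrary $A$, let $g_A(G)$ be the least $g\geq1$ such that
$$a_1+\cdots+a_g\equiv0\pmod{\exp(G)}\quad\mbox{for some }
a_1,\ldots,a_g\in A.$$
Then $g_A(G)\leq\exp(G)$, with equality for $A=\{1\}$. If $g_A(G)=1$,
then $D_A(G)=1$. Repeating an element of order $\exp(G)$ shows that
$D_A(G)\geq g_A(G)$ always holds. This suggests the following problem.

\begin{problem}
How large can $D_A(G)$ be, in terms of $|G|$ and $g=g_A(G)$?
\end{problem}

The usual constructions have order of magnitude $g\log|G|/\log g$. For
example, if $A=\{1,1-g\}$, one takes $g-1$ copies of each of
$1,g,g^2,\ldots$ in a cyclic group. In view of Wang's theorem, one
might expect this order to be correct. Our main result shows that it
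is not. Theorem 1.1 extends to all weights, and in this generality
even its leading constant is optimal.

\begin{theorem}
{\rm (i)} Let $A$ be any non-empty set of integers with
$g=g_A(G)\geq2$. Then
$$D_A(G)\leq g+\frac{\log(|G|/g)}{\log(g/(g-1))}
\leq g\left(1+\log\frac{|G|}{g}\right).$$

{\rm (ii)} For every $\varepsilon>0$ there is a constant
$C=C(\varepsilon)$ with the following property. If $g\geq2$,
$A=\{1,1-g\}$, and $G$ has rank $r$ and order $|G|\geq g^{Cr}$, then
$g_A(G)=g$ and
$$D_A(G)\geq(1-\varepsilon)\frac{\log|G|}{\log(g/(g-1))}.$$
\end{theorem}

Thus Problem 1.1 has the asymptotic answer $\log|G|/\log(g/(g-1))$
whenever $\log|G|/(r\log g)\to\infty$. For cyclic groups of order $n$,
this covers the whole range $g\leq n^{o(1)}$.

The same methods give explicit asymptotic formulas for many other
weight sets, and every rational number greater than $1$ occurs as the
base of the logarithm. Here and below, $[x,y]$ is an interval of
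integers.

\begin{theorem}
Let $A$ be a finite set of non-zero integers with elements of both
signs. Let $a$ be its largest element and $-b$ its largest negative
element. Then, as $n\to\infty$,
\begin{equation}\label{lower}
D_A(n)\geq\frac{\log n}{\log(1+a/b)}-O_A(\sqrt{\log n}\,\log\log n).
\end{equation}
Suppose in addition that one of the following conditions holds:

{\rm (a)} $a$ divides $b$;

{\rm (b)} $a\leq b$ and $[1,a]\subseteq A$;

{\rm (c)} $[1,a]\cup[1-a-b,-b]\subseteq A$.

\noindent Then $D_A(G)\leq1+\log|G|/\log(1+a/b)$ for every $G$, and so
$$D_A(n)=\frac{\log n}{\log(1+a/b)}+O_A(\sqrt{\log n}\,\log\log n).$$
\end{theorem}

For example, $D_{\{1,-2\}}(n)\sim\log_{3/2}n$, whereas the powers of
$3$ give only about $2\log_3n=\log_{\sqrt3}n$. By (\ref{yz}), it follows
that $E_{\{1,-2\}}(n)=n+(1+o(1))\log_{3/2}n$.

Finally, there is an asymptotic formula for every fixed weight set. If
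$\delta=\gcd A$, then $D_A(n)=D_{A/\delta}(n/\gcd(n,\delta))$, so the
coprimality assumption in (i) below loses nothing.

\begin{theorem}
Let $A$ be a finite non-empty set of non-zero integers, and put
$h=\max_{a\in A}|a|$.

{\rm (i)} If all elements of $A$ have the same sign and $\gcd A=1$, then
$$n/h\leq D_A(n)\leq n/h+22h^5.$$

{\rm (ii)} If $A$ has elements of both signs, then there is a constant
$c_A>0$ such that $D_A(G)\leq1+c_A\log|G|$ for every $G$, and
$$D_A(G)\sim c_A\log|G|\quad\mbox{as }|G|^{1/r}\to\infty,$$
where $r$ is the rank of $G$. If $g$ is the least positive number of
elements of $A$, repetitions allowed, with sum $0$, then
$$\frac{g-1}{\log(gh)}\leq c_A\leq\frac1{\log(g/(g-1))}.$$
\end{theorem}

We do not obtain $c_A$ explicitly for every $A$, and the formula of
Theorem 1.3 can fail without an additional condition. For
$A=\{2,-3\}$ we have $D_A(5)\geq5$, so
$c_A\geq4/\log5>1/\log(5/3)$. We do not know $c_A$ in this case.

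Our upper bounds in Theorems 1.2 and 1.3 adapt the rank method of
zero-error information theory. It goes back to Haemers \cite{ha79},
and was applied to directed graphs by Calderbank, Frankl, Graham, Li
and Shepp \cite{cfgls93}, Blokhuis \cite{bl93} and Alon \cite{al98}.
The main new ingredient is the matching construction in Lemma 2.3. For
$A=\{1,-b\}$ the idea is as follows. A geometric progression with
ratio $1+1/b$ has no relation whose largest term has weight $-b$. The
other relations can be excluded by an additional, rapidly growing
coordinate. This coordinate is expensive, but a single one serves many
independent progressions at once, so its cost per term tends to zero.

We use the following notation. Logarithms are natural. Sequences are
written multiplicatively, as $S=x_1\cdots x_k$, and $x^m$ stands for
$m$ copies of $x$. For a sequence $S$ in any abelian group, put
$$\Sigma_A(S)=\Big\{\sum_{i\in I}a_ix_i:\
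\emptyset\neq I\subseteq[1,k],\ a_i\in A\Big\}.$$
We say that $S$ is {\it $A$-zero-sum free} if $0\notin\Sigma_A(S)$. The
longest such sequence in $G$ has length $D_A(G)-1$. Joining such
sequences from two direct summands gives
\begin{equation}\label{sum}
D_A(G\oplus H)-1\geq(D_A(G)-1)+(D_A(H)-1).
\end{equation}

\section{Lemmas}

We begin with the rank argument.

\begin{lemma}
Let $b_1,\ldots,b_s$ be integers, and let $M$ be a complex $s\times s$
matrix with non-zero diagonal entries. Suppose that whenever $u\neq v$
and $M_{uv}\neq0$, the difference $b_v-b_u$ is congruent modulo
$\exp(G)$ to an element of $A$. If $G$ has an $A$-zero-sum free
sequence of length $k+l$, where $k,l\geq0$, then
$$|G|\geq(l+1)\left(\frac{s}{\rank M}\right)^k.$$
\end{lemma}

\begin{proof}
Let the sequence be $x_1\cdots x_ky_1\cdots y_l$, and fix $a\in A$. For
$i\in[0,l]$ and ${\bf u}=(u_1,\ldots,u_k)\in[1,s]^k$, put
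$$\varphi(i,{\bf u})=a(y_1+\cdots+y_i)+\sum_{t=1}^kb_{u_t}x_t\in G.$$
Some fibre $F$ of $\varphi$ satisfies $|F|\geq(l+1)s^k/|G|$. Define a
matrix $N$, with rows and columns indexed by $F$, by
$$N_{(i,{\bf u}),(j,{\bf v})}=\prod_{t=1}^kM_{u_tv_t}.$$
It arises from the Kronecker power $M^{\otimes k}$ by selecting rows
and columns, with repetitions allowed. Hence
$\rank N\leq(\rank M)^k$.

Suppose that $(i,{\bf u})$ and $(j,{\bf v})$ are distinct members of
$F$, that $i\leq j$, and that the corresponding entry of $N$ is
non-zero. Then
$$0=\varphi(j,{\bf v})-\varphi(i,{\bf u})
=\sum_{t=i+1}^jay_t+\sum_{t:\,u_t\neq v_t}(b_{v_t}-b_{u_t})x_t.$$
The right side has at least one term, and each coefficient may be
replaced by an element of $A$. This contradicts the choice of the
sequence.

Therefore, if $F$ is listed with its first components in
non-decreasing order, $N$ is lower triangular with non-zero diagonal.
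So $|F|=\rank N\leq(\rank M)^k$, and the lemma follows.
\end{proof}

The next lemma is the usual passage from a lattice to a cyclic group
by mixed radix expansion.

\begin{lemma}
Let $S$ be an $A$-zero-sum free sequence of length $k$ in
$\mathbb{Z}^r$. Let $H_1,\ldots,H_r$ be non-negative integers such that
$|y_j|\leq H_j$ for all $(y_1,\ldots,y_r)\in\Sigma_A(S)$ and all $j$.
Then $D_A(n)>k$ for every $n\geq\prod_{j=1}^r(H_j+1)$.
\end{lemma}

\begin{proof}
Put $N_j=\prod_{i<j}(H_i+1)$ for $j\in[1,r+1]$, so that
$\sum_{i<j}H_iN_i=N_j-1$. Let $\psi(y)=\sum_{j=1}^ry_jN_j$. Every
$y\in\Sigma_A(S)$ is non-zero, and its last non-zero coordinate
contributes more to $\psi(y)$ in absolute value than all earlier ones
together. Hence $0<|\psi(y)|<N_{r+1}\leq n$, and $\psi(S)$ is
$A$-zero-sum free modulo $n$.
\end{proof}

We now give the main construction.

\begin{lemma}
Let $A$, $a$ and $b$ be as in the first part of Theorem 1.3, and let
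$h$ be the largest absolute value of an element of $A$. Let $m,d,T$ be
positive integers with
$$\theta:=\frac{am}{a+b}\left(1+\frac1d\right)<1.$$
Then $D_A(n)>mdT$ whenever
\begin{equation}\label{cost}
\log n\geq T\left((d+1)\log\frac1{1-\theta}+\log(d^2+1)\right)
+(d+1)\log(2hmdT).
\end{equation}
\end{lemma}

\begin{proof}
Put $W_0=0$, and for $t\in[1,T]$ define positive integers
$$w_t=\left\lfloor\frac{\theta W_{t-1}}{1-\theta}\right\rfloor+1,
\qquad W_t=W_{t-1}+w_t.$$
Then $(1-\theta)w_t>\theta W_{t-1}$ and
$W_t\leq W_{t-1}/(1-\theta)+1$. Consequently
\begin{equation}\label{w}
w_t>\theta W_t\quad(1\leq t\leq T),\qquad W_T\leq T(1-\theta)^{-T}.
\end{equation}
Let $K=d^2+1$, and let $e_0,e_1,\ldots,e_d$ be the standard basis of
$\mathbb{Z}^{d+1}$. Consider the sequence
$$S=\prod_{s=1}^T\prod_{j=1}^dv_{s,j}^{\,m},\qquad
v_{s,j}=w_s(e_j+K^se_0),$$
which has length $mdT$.

\medskip
{\bf Claim:} $S$ is $A$-zero-sum free.
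\medskip

Suppose that a non-empty subsequence has weighted sum zero. Let
$p_{s,j}$ be the sum of the positive weights given to copies of
$v_{s,j}$, and let $q_{s,j}$ be the sum of the absolute values of the
negative ones. Then $0\leq p_{s,j}\leq am$. The coordinates
$e_1,\ldots,e_d$ give
\begin{equation}\label{ej}
Q_j:=\sum_{s}w_sq_{s,j}=\sum_sw_sp_{s,j}\qquad(1\leq j\leq d),
\end{equation}
and the coordinate $e_0$ gives
\begin{equation}\label{e0}
\sum_{s,j}K^sw_sq_{s,j}=\sum_{s,j}K^sw_sp_{s,j}.
\end{equation}
By (\ref{e0}), some negative weight is used. Let $t$ be the largest
index such that $q_{t,j}>0$ for some $j$. By symmetry we may assume
that $q_{t,1}>0$. Put
$$P_j=\sum_{s>t}w_sp_{s,j},\qquad P=P_1+\cdots+P_d.$$

We first show that $P$ is small. By (\ref{ej}) we have
$Q_j\leq amW_t+P_j$. The left side of (\ref{e0}) is at most
$K^t\sum_jQ_j$, and its right side is at least $K^{t+1}P$. Hence
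$$KP\leq\sum_{j=1}^dQ_j\leq damW_t+P.$$
Since $K-1=d^2$, this gives $P\leq amW_t/d$.

At least one copy of $v_{t,1}$ has a negative weight. So
$q_{t,1}\geq b$ and $p_{t,1}\leq a(m-1)$. Now (\ref{ej}) with $j=1$
yields
$$bw_t\leq Q_1\leq amW_t-aw_t+P
\leq am\left(1+\frac1d\right)W_t-aw_t.$$
Thus $w_t\leq\theta W_t$, contrary to (\ref{w}). This proves the Claim.

For an element of $\Sigma_A(S)$, each of the coordinates
$e_1,\ldots,e_d$ has absolute value at most $hmW_T$, and the coordinate
$e_0$ has absolute value at most $hmdK^TW_T$. By Lemma 2.2 we get
$D_A(n)>mdT$ as soon as
$$n\geq K^T(2hmdW_T)^{d+1}.$$
By (\ref{w}), this inequality follows from (\ref{cost}).
\end{proof}

Two classical results are needed for Theorem 1.4(i) only. The first
follows by induction from the theorem of Scherk \cite{sc55} and
Kemperman \cite{ke56} on two summands.

\medskip
{\bf Theorem KS} {\it Let $B_0,\ldots,B_t$ be finite subsets of an
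abelian group, each containing $0$. Suppose that $z_0+\cdots+z_t=0$
with $z_i\in B_i$ only when all $z_i=0$. Then
$$|B_0+\cdots+B_t|\geq1+\sum_{i=0}^t(|B_i|-1).$$}

The second is due to Olson \cite{ol75}.

\medskip
{\bf Theorem O} {\it Let $X$ be a finite subset of an abelian group,
and suppose that no non-empty subset of $X$ has sum zero. Then the
non-empty subsets of $X$ have at least $|X|^2/9$ distinct sums.}

\section{Proof of Theorem 1.2}

\begin{proof}
Write $\lambda=\log(g/(g-1))$, and note that $1/g\leq\lambda\leq2/g$.

(i) Choose $a_1,\ldots,a_g\in A$ with sum divisible by $\exp(G)$, and
put $b_u=a_1+\cdots+a_{u-1}$ for $u\in[1,g]$. Let $M$ be the
$g\times g$ matrix with
\begin{equation}\label{cycle}
M_{uu}=1,\qquad M_{u,u+1}=-1\quad(\mbox{indices modulo }g),
\end{equation}
and with all other entries zero. It satisfies the hypothesis of Lemma
2.1. Its kernel consists of the constant vectors, so its rank is $g-1$.

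Since $D_A(G)\geq g$, we may apply the lemma with $l=g-1$ and
$k=D_A(G)-g$. This gives $|G|\geq ge^{\lambda k}$, which is the first
inequality. The second follows from $|G|\geq g$ and $\lambda\geq1/g$.

(ii) We may assume that $\varepsilon<1$. Put $\eta=\varepsilon/4$. We
first treat cyclic groups, using Lemma 2.3 with $a=1$ and $b=h=g-1$.

Let $d\geq100$ be an integer, and take $m=\lceil g/\sqrt d\,\rceil$.
Then $m\leq g$ and $\theta=(m/g)(1+1/d)$. If $m=1$, then $\theta<2/3$
and
$$\log\frac1{1-\theta}=\lambda+\int_{1/g}^{\theta}\frac{dx}{1-x}
\leq\lambda+\frac3{gd}\leq\lambda\left(1+\frac3d\right).$$
If $m\geq2$, then $m<2g/\sqrt d$, so $\theta<3/\sqrt d<1$ and
$$\log\frac1{1-\theta}\leq\frac{\theta}{1-\theta}
\leq m\lambda\,\frac{1+1/d}{1-3/\sqrt d}.$$
In both cases we also have
\begin{equation}\label{round}
\sqrt d\leq md\lambda\leq2d.
\end{equation}
Since $\log(d^2+1)/\sqrt d\to0$, we can fix $d$, depending only on
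$\eta$, so that
\begin{equation}\label{bracket}
(d+1)\log\frac1{1-\theta}+\log(d^2+1)\leq(1+\eta)md\lambda
\end{equation}
for every $g\geq2$.

Next choose $C_1\geq2$, depending only on $\eta$, so that $g\geq2$ and
$n\geq g^{C_1}$ imply
\begin{equation}\label{large}
2d\leq\eta\log n,\qquad(d+1)\log(2g^2d\log n)\leq\eta\log n.
\end{equation}
For such $n$, put
$$T=\left\lfloor\frac{(1-\eta)\log n}{(1+\eta)md\lambda}\right\rfloor.$$
By (\ref{round}) and (\ref{large}) we have $1\leq T\leq\log n$. Hence
(\ref{bracket}) and (\ref{large}) imply (\ref{cost}), and Lemma 2.3
gives
$$\lambda(D_A(n)-1)\geq md\lambda T
\geq\frac{1-\eta}{1+\eta}\log n-2d\geq(1-3\eta)\log n.$$
Therefore, for every $n\geq2$,
$$\lambda(D_A(n)-1)\geq(1-3\eta)\log n-C_1\log g,$$
because the right side is negative when $n<g^{C_1}$.

Now let $C=C_1/\eta$, and let $G$ have rank $r$ and order at least
$g^{Cr}$. We write $G$ as a direct sum of $r$ cyclic groups and apply
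(\ref{sum}). This gives
$$\lambda(D_A(G)-1)\geq(1-3\eta)\log|G|-C_1r\log g
\geq(1-\varepsilon)\log|G|.$$

It remains to check that $g_A(G)=g$. The weight $1-g$ together with
$g-1$ copies of $1$ has sum zero. A non-empty sum of fewer than $g$
weights is a non-zero integer of absolute value less than $g^2$, while
$\exp(G)\geq|G|^{1/r}\geq g^2$. So no such sum is divisible by
$\exp(G)$, as required.
\end{proof}

\section{Proof of Theorem 1.3}

\begin{proof}
Put $\rho=1+a/b$. We apply Lemma 2.3 with $m=1$ and $T=d$, where $d$
is large. Then $\theta<1$ and
$\log(1/(1-\theta))=\log\rho+O_A(1/d)$. So there is a constant $C_A>0$
such that, for all large $d$,
$$\log n\geq d^2\log\rho+C_Ad\log d\quad\Longrightarrow\quad
D_A(n)>d^2.$$
Given a large $n$, take the largest $d$ satisfying the inequality on
the left. Then $d=O_A(\sqrt{\log n})$. The failure of the inequality
for $d+1$ gives $d^2\log\rho\geq\log n-O_A(d\log d)$, and
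(\ref{lower}) follows.

For the upper bound, we use Lemma 2.1 with $l=0$ and $k=D_A(G)-1$. It
suffices in each case to find a matrix $M$ as in that lemma with
$s/\rank M\geq\rho$.

In case (a), take the $s=b/a+1$ integers $0,a,2a,\ldots,b$, and the
matrix (\ref{cycle}) of order $s$. The differences which occur are $a$
and $-b$, and $s/(s-1)=\rho$.

In cases (b) and (c), take the $s=a+b$ integers in $B=[0,a+b-1]$, and
index $M$ by $B$. It is enough to arrange that $\dim\ker M\geq a$.

In case (b), choose distinct $b$-th roots of unity
$\zeta_1,\ldots,\zeta_a$, and write
$$\prod_{i=1}^a(1-X/\zeta_i)=\sum_{j=0}^a\gamma_jX^j,\qquad\gamma_0=1.$$
For $u<b$, put $M_{u,u+j}=\gamma_j$ for $j\in[0,a]$. For $u\geq b$, put
$M_{uu}=1$ and $M_{u,u-b}=-1$. Let all other entries be zero. The
differences at non-zero off-diagonal entries lie in
$[1,a]\cup\{-b\}\subseteq A$. The $a$ vectors $(\zeta_i^v)_{v\in B}$
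are linearly independent and lie in $\ker M$.

In case (c), define $V_u\subseteq B$ for $u\in B$ by
$$V_u=\begin{cases}[u+1,u+a]&\mbox{if }u<b,\\
[u+1,a+b-1]\cup[0,u-b]&\mbox{if }u\geq b.\end{cases}$$
Then $|V_u|=a$, $u\notin V_u$, and $v-u\in A$ for all $v\in V_u$. By
Lagrange interpolation there are numbers $M_{uv}$, $v\in V_u$, such that
$$f(u)+\sum_{v\in V_u}M_{uv}f(v)=0$$
for every polynomial $f$ of degree less than $a$. Put $M_{uu}=1$, and
let the remaining entries be zero. The vectors $(f(v))_{v\in B}$ with
$\deg f<a$ form an $a$-dimensional subspace of $\ker M$. This settles
the last case.
\end{proof}

\section{Proof of Theorem 1.4}

\begin{proof}
(i) Since $D_{-A}(n)=D_A(n)$, we may assume that the weights are
positive. The sequence $1^{\lceil n/h\rceil-1}$ is $A$-zero-sum free
modulo $n$, which proves the lower bound.

For the upper bound, let $S=\prod_{i=1}^tx_i^{\mu_i+1}$ be an
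$A$-zero-sum free sequence of length $k=D_A(n)-1$ in
$\mathbb{Z}/n\mathbb{Z}$, where the $x_i$ are distinct and
$\mu_i\geq0$. Put
$$B_0=\Sigma_A(x_1\cdots x_t)\cup\{0\},\qquad
B_i=\Sigma_A(x_i^{\mu_i})\cup\{0\}\quad(1\leq i\leq t).$$
These sets satisfy the hypothesis of Theorem KS.

The set $\{hx_1,\ldots,hx_t\}$ has at least $t/h$ elements, and it has
no non-empty subset with sum zero. So Theorem O gives
$|B_0|-1\geq t^2/(9h^2)$.

Since $\gcd A=1$, every residue modulo $h$ is represented by a possibly
empty sum of weights. A shortest such sum has pairwise incongruent
partial sums, so it has at most $h-1$ terms. By adding copies of $h$,
we see that every integer $y\in[h^2,h\mu_i-h^2]$ is a non-empty sum of
at most $\mu_i$ weights. Thus $yx_i\in B_i\setminus\{0\}$ for all such
$y$. In particular, this interval contains no multiple of the order of
$x_i$, so the elements $yx_i$ are distinct. Hence
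$|B_i|-1\geq h\mu_i-2h^2$, which also holds when the interval is empty.

Theorem KS now gives
$$n-1\geq h(k-t)-2h^2t+\frac{t^2}{9h^2}
\geq hk-3h^2t+\frac{t^2}{9h^2}\geq hk-\frac{81}{4}h^6.$$
Therefore $D_A(n)=k+1\leq n/h+22h^5$.

(ii) The number $g$ exists because $A$ has elements of both signs, and
$g\geq2$ because $0\notin A$. Define
$$c_A=\sup_H\frac{D_A(H)-1}{\log|H|},$$
where $H$ runs over all non-trivial finite abelian groups. Then
$D_A(G)\leq1+c_A\log|G|$ for every $G$.

Take $g$ weights with sum $0$, and apply Lemma 2.1 with $l=0$ to their
partial sums and the matrix (\ref{cycle}). This gives
$c_A\leq1/\log(g/(g-1))$. On the other hand, $1^{g-1}$ is $A$-zero-sum
free modulo $gh$, so $c_A\geq(g-1)/\log(gh)$.

We next show that large cyclic groups approach the supremum. Let
$H=\bigoplus_{j=1}^{q}\mathbb{Z}/n_j\mathbb{Z}$ with all $n_j\geq2$,
and let $x_1\cdots x_k$ be an $A$-zero-sum free sequence in $H$ with
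$k\geq1$. Lift $x_i$ to a vector $v_i\in\prod_j[0,n_j-1]$, and let
$\Delta$ be the diagonal matrix with entries $n_1,\ldots,n_q$. For
$t\geq1$, consider the sequence
$$S_t=\prod_{s=0}^{t-1}\prod_{i=1}^k(\Delta^sv_i)$$
in $\mathbb{Z}^q$. It is $A$-zero-sum free. Indeed, given a relation,
let $s$ be the least exponent which occurs in it. Multiplying by
$\Delta^{-s}$ and reducing modulo $\Delta\mathbb{Z}^q$ would give
$0\in\Sigma_A(x_1\cdots x_k)$.

The $j$-th coordinate of an element of $\Sigma_A(S_t)$ has absolute
value at most $hk(n_j^t-1)$. By Lemma 2.2, we have $D_A(n)>kt$ whenever
$n\geq(hk)^q|H|^t$. Hence
$$\liminf_{n\to\infty}\frac{D_A(n)}{\log n}\geq\frac{k}{\log|H|}.$$
Taking the supremum over $H$ and $k$, we obtain $D_A(n)\sim c_A\log n$.

Finally, for each $\varepsilon>0$ there is now a constant $C_2$,
depending on $A$ and $\varepsilon$, such that
$D_A(n)-1\geq(c_A-\varepsilon)\log n-C_2$ for all $n\geq2$. If $G$ has
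rank $r$, then (\ref{sum}) gives
$$D_A(G)-1\geq(c_A-\varepsilon)\log|G|-C_2r.$$
The condition $|G|^{1/r}\to\infty$ means that $r=o(\log|G|)$, so
$D_A(G)\sim c_A\log|G|$. The theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac08} S. D. Adhikari and Y. G. Chen, Davenport constant with
weights and some related questions II, J. Combin. Theory Ser. A 115
(2008), 178--184.

\bibitem{acfkp06} S. D. Adhikari, Y. G. Chen, J. B. Friedlander, S. V.
Konyagin and F. Pappalardi, Contributions to zero-sum problems,
Discrete Math. 306 (2006), 1--10.

\bibitem{adu08} S. D. Adhikari, C. David and J. Jim\'enez Urroz,
Generalizations of some zero-sum theorems, Integers 8 (2008), A52.

\bibitem{ar06} S. D. Adhikari and P. Rath, Davenport constant with
weights and some related questions, Integers 6 (2006), A30.

\bibitem{agp94} W. R. Alford, A. Granville and C. Pomerance, There are
infinitely many Carmichael numbers, Ann. of Math. 139 (1994), 703--722.

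\bibitem{al98} N. Alon, On the capacity of digraphs, European J.
Combin. 19 (1998), 1--5.

\bibitem{bl93} A. Blokhuis, On the Sperner capacity of the cyclic
triangle, J. Algebraic Combin. 2 (1993), 123--124.

\bibitem{cfgls93} A. R. Calderbank, P. Frankl, R. L. Graham, W.-C. W.
Li and L. A. Shepp, The Sperner capacity of linear and nonlinear codes
for the cyclic triangle, J. Algebraic Combin. 2 (1993), 31--48.

\bibitem{ek69} P. van Emde Boas and D. Kruyswijk, A combinatorial
problem on finite abelian groups III, Report ZW-1969-008, Mathematisch
Centrum, Amsterdam, 1969.

\bibitem{gr08} S. Griffiths, The Erd\H{o}s--Ginzburg--Ziv theorem with
units, Discrete Math. 308 (2008), 5473--5484.

\bibitem{gmo12} D. J. Grynkiewicz, L. E. Marchan and O. Ordaz, A
weighted generalization of two theorems of Gao, Ramanujan J. 28
(2012), 323--340.

\bibitem{ha79} W. Haemers, On some problems of Lov\'asz concerning the
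Shannon capacity of a graph, IEEE Trans. Inform. Theory 25 (1979),
231--232.

\bibitem{ke56} J. H. B. Kemperman, On complexes in a semigroup, Indag.
Math. 18 (1956), 247--254.

\bibitem{lu07} F. Luca, A generalization of a classical zero-sum
problem, Discrete Math. 307 (2007), 1672--1678.

\bibitem{me90} R. Meshulam, An uncertainty inequality and zero
subsums, Discrete Math. 84 (1990), 197--200.

\bibitem{ol75} J. E. Olson, Sums of sets of group elements, Acta
Arith. 28 (1975), 147--156.

\bibitem{sc55} P. Scherk, Distinct elements in a set of sums, Amer.
Math. Monthly 62 (1955), 46--47.

\bibitem{wa26} G. Wang, Disproving conjectures on the Davenport and
Narkiewicz constants, arXiv:2609.29878 (2026).

\bibitem{yz10} P. Yuan and X. Zeng, Davenport constant with weights,
European J. Combin. 31 (2010), 677--680.

\end{thebibliography}

\end{document}
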